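# The Berry–Esseen rate in Peng's central limit theorem in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Peng's central limit theorem under sublinear expectations holds at the classical rate in every dimension. With third moments and nondegenerate covariances, the error is $O(n^{-1/2})$ for $C^{1,\alpha}$ test functions and $O(n^{-1/2}\log n)$ for Lipschitz ones. No smaller power of the logarithm works in all dimensions. For the Lipschitz bound, nondegeneracy can be dropped in dimension one, and in any dimension when there are finitely many scenarios. It cannot be dropped in general: Krylov's exponent $1/6$ is optimal in every dimension $d\ge2$.

## 1. Introduction

Let $X_1,X_2,\dots$ be i.i.d. $\mathbb R^d$-valued random vectors, in Peng's sense [6], under a sublinear expectation $\widehat{\mathbb E}$. Assume they are centred, and put $S_n=X_1+\dots+X_n$. As usual, their distribution is represented by a nonempty weakly compact family $\Theta$ of centred probability laws. Independence then gives
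$$\widehat{\mathbb E}f(x+S_n)=\mathcal T^nf(x),\qquad \mathcal Tf(x)=\sup_{\mu\in\Theta}\int f(x+y)\,\mu(dy).$$
Let $a_\mu$ be the covariance of $\mu$, and let $\mathcal A$ be the closed convex hull of these matrices. Put
$$\mathcal G_tf(x)=\sup_\sigma\mathbb E f\Big(x+\int_0^t\sigma_s\,dB_s\Big),$$
where $B$ is a Brownian motion and $\sigma$ is progressively measurable with $\sigma\sigma^{\mathsf T}\in\mathcal A$. This semigroup solves $\partial_tu=G(D^2u)$ in the viscosity sense, where $G(A)=\frac12\max_{a\in\mathcal A}\operatorname{tr}(aA)$. The $G$-normal distribution is the functional $\varphi\mapsto\mathcal G_1\varphi(0)$. Define
$$\operatorname{err}_n(\varphi)=\big|\widehat{\mathbb E}\varphi(S_n/\sqrt n)-\mathcal G_1\varphi(0)\big|,\qquad \Delta_n=\sup_{\operatorname{Lip}\varphi\le1}\operatorname{err}_n(\varphi).$$

Peng proved that $\operatorname{err}_n(\varphi)\to0$. Zhang [10] proved this under uniform square integrability and used it to obtain the law of the iterated logarithm. We study the speed of convergence.

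### Previous results

Under third moments the following bounds are known; see also [1, 2].

- For $d=1$ and positive lower variance, Song [8] obtained $n^{-\alpha/2}$, where $\alpha\in(0,1)$ is an unspecified Evans–Krylov exponent.
- Krylov [4] obtained $n^{-1/6}$ without nondegeneracy. With bounded fourth and vanishing third moments he obtained $n^{-1/4}$.
- In $\mathbb R^d$, Huang and Liang [3] obtained $n^{-1/6}$ in general and $n^{-\max(\alpha/2,1/6)}$ in the nondegenerate case.
- Song [9] recently obtained $n^{-1/2}\log n$ for $d=1$ and positive lower variance. His proof rests on a one-dimensional Lipschitz estimate for $u_{xx}$. It leaves open whether the logarithmic factor is optimal.

### New results

For $\beta\in(0,2]$ consider the following conditions on every $\mu\in\Theta$.

- **(M$_\beta$)** $\int|y|^{2+\beta}d\mu\le M$. If $\beta>1$, all moments of $\mu$ of order three also vanish.
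- **(N)** $a_\mu\ge\lambda I$, with $\lambda>0$.

Thus (M$_1$) is the usual third moment condition. Let
$$\omega_\varphi(r)=\sup_{x,\ |z|\le r}|\varphi(x+z)+\varphi(x-z)-2\varphi(x)|.$$

**Theorem 1.** *Assume (M$_\beta$) and (N). There is $C=C(d,\beta,\lambda,M)$ such that, for every bounded uniformly continuous $\varphi$ and every $n$,*
$$\operatorname{err}_n(\varphi)\le Cn^{-\beta/2}\int_{n^{-1/2}}^\infty\frac{\omega_\varphi(r)}{r^{1+\beta}}\,dr.\tag{1.1}$$
*Moreover, for $n\ge2$, we have $\Delta_n\le Cn^{-1/2}\log n$ under (M$_1$), and $\Delta_n\le Cn^{-1/2}$ under (M$_2$).*

For bounded test functions, (1.1) gives $O(n^{-1/2})$ under (M$_1$) if $\varphi\in C^{1,\alpha}$ for some $\alpha>0$. It gives $O(n^{-\beta/2})$ for Lipschitz $\varphi$ when $\beta<1$, and $O(n^{-1}\log n)$ under (M$_2$) for $\varphi\in C^{1,1}$.

**Theorem 2.** *Assume only (M$_1$). If $d=1$, or if $\Theta$ is finite, then $\Delta_n\le C_\Theta\,n^{-1/2}\log n$ for $n\ge2$.*

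**Theorem 3.** *Each of the following holds for all large $n$, for some fixed family $\Theta$ satisfying (M$_1$) and some $c>0$.*

*(a) For $d=1$, with $\Theta$ consisting of three laws of variance one, $\Delta_n\ge c\,n^{-1/2}\sqrt{\log n}$.*

*(b) For each $d\ge6$, with all covariances equal to $I$, $\Delta_n\ge c\,n^{-1/2}(\log n)^{1-3/(d-2)}$.*

*(c) For each $d\ge2$, with degenerate covariances, $\Delta_n\ge c\,n^{-1/6}(\log n)^{-2}$.*

Together with [3, 4], these theorems determine the optimal exponent under third moments. It is $1/2$ for one-dimensional, nondegenerate or finite families, and $1/6$ for general families in dimension $d\ge2$. We do not determine the exact power of the logarithm in a fixed dimension.

### Method

Following Krylov [4], we use the fact that averages of translates of a supersolution are supersolutions, for both the discrete and the continuous equation. The usual argument then bounds the consistency error by derivatives of the mollified function.

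We instead mollify with a kernel having a heavy tail, of order $r^{-\beta}$. The consistency error is then bounded pointwise by a small fraction of the supersolution's own nonnegative residual. So mollification turns exact supersolutions of either equation into exact supersolutions of the other, and no Hölder estimate for the Hessian is needed.

## 2. Supersolutions defined for all times

In Sections 2–4, constants $C,c$ depend only on $d,\beta,\lambda,M$. We write $\|\cdot\|$ for the supremum norm. Both $\mathcal T$ and $\mathcal G_t$ are monotone, sublinear and contractive in this norm.

Fix a bounded uniformly continuous $f$. Let $\omega\ge\omega_f$ be bounded, continuous and nondecreasing, with $\omega(2r)\le4\omega(r)$. The choice $\omega=\omega_f$ is allowed. Put
$$\mathcal I=\int_1^\infty\frac{\omega(r)}{r^{1+\beta}}dr,\qquad \Omega(r)=\omega(r)+\int_1^r\frac{\omega(s)}s\,ds\quad(r\ge1).$$
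Then $\omega(1)+\int_1^\infty\Omega(r)r^{-1-\beta}dr\le C\mathcal I$. Taking $f(x)=\varphi(x/\sqrt n)$, we see that (1.1) follows from
$$\|\mathcal T^nf-\mathcal G_nf\|\le C\mathcal I.\tag{2.1}$$

For $X=(t,x)\in\mathbb R^{1+d}$ write $|X|=|t|^{1/2}+|x|$. With $\xi$ of law $\mu$, define
$$H_ag=\partial_tg-\tfrac12\operatorname{tr}(aD^2g),\qquad F_\mu g(t,x)=g(t,x)-\mathbb Eg(t-1,x+\xi).$$

Let $f_r$ be the mollification of $f$ at scale $r$ by a fixed even smooth probability density supported in the unit ball. The Hessian and the $r$-derivative of the rescaled density are even and have integral zero. Therefore
$$\|f_r-f\|+r\|\partial_rf_r\|+r^2\|D^2f_r\|\le C\omega(r).\tag{2.2}$$
For $t\le0$ and $r=\sqrt{1-t}$, set
$$\Phi(t,x)=f_r(x)-A\int_1^r\frac{\omega(s)}s\,ds,\qquad b(t)=\frac{\omega(r)}{r^2}.$$
Put $b(t)=0$ for $t>0$.

By (2.2), $|\partial_t\Phi-Ab/2|+|D^2\Phi|\le Cb$. Also $b(t')\asymp b(t)$ whenever $t,t'\le0$ and $(1-t')/(1-t)\in[1,2]$. We can therefore fix $A$ so large that, for $t\le0$,
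$$b\le H_a\Phi\le Cb\quad(a\in\mathcal A),\qquad F_\mu\Phi\ge0\quad(\mu\in\Theta).\tag{2.3}$$

Let $U=V=\Phi$ for $t\le0$. For real $t>0$ let
$$U(t,\cdot)=\mathcal G_tf_1,\qquad V(t,\cdot)=\mathcal TV(t-1,\cdot).$$
Then $U$ is continuous, and on all of $\mathbb R^{1+d}$,
$$H_aU\ge b\ \text{ in distributions}\quad(a\in\mathcal A),\qquad F_\mu V\ge0\quad(\mu\in\Theta).\tag{2.4}$$
For $t\ge0$,
$$\|U(t,\cdot)-\mathcal G_tf\|+\|V(t,\cdot)-\mathcal T^{\lceil t\rceil}f\|\le C\omega(1).\tag{2.5}$$
Both $U$ and $V$ are $O(\log(2+|t|))$, uniformly in $x$. This justifies the space-time convolutions below.

We shall use two comparisons. Suppose $W$ is smooth, is bounded with bounded derivatives on $[0,n]\times\mathbb R^d$, and satisfies $H_aW\ge0$ for all $a\in\mathcal A$. Itô's formula gives $\mathcal G_nW(0,\cdot)\le W(n,\cdot)$, so
$$\mathcal G_nf-\mathcal T^nf\le2\sup_{t\ge0,\,x}|W-V|+C\omega(1).\tag{2.6}$$
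If instead $F_\mu W\ge-\eta$ for all $\mu\in\Theta$, induction gives
$$\mathcal T^nf-\mathcal G_nf\le2\sup_{t\ge0,\,x}|W-U|+C\omega(1)+n\eta.\tag{2.7}$$

**Lemma 4.** *Suppose that some $\mu\in\Theta$ has $a_\mu\ge\lambda I$. Then $\partial_tU$ and $D^2U$ are bounded. Moreover, for $g\in\{U,V\}$, $t\ge0$ and $r=1+|(\tau,z)|$,*
$$|g(t+\tau,x+z)+g(t+\tau,x-z)-2g(t,x)|\le C\Omega(r).\tag{2.8}$$

*Proof.* Let $\psi\in C^2$ be bounded with $\|D^2\psi\|\le K$, and put $\psi_k=\mathcal T^k\psi$. Taylor's formula and contractivity give $\|\psi_{k+m}-\psi_k\|\le CKm$. By induction, $\psi_k+K|\cdot|^2/2$ is convex.

Fix $x$. Let $w(y)$ be $\psi_k(x+y)+K|y|^2/2$ minus a supporting affine function at $y=0$. Thus $w\ge0$ is convex and $w(0)=0$. If $Z_m$ is a sum of $m$ independent variables of law $\mu$, then
$$\mathbb Ew(Z_m)\le\psi_{k+m}(x)-\psi_k(x)+CKm\le CKm.$$

Let $|z|\le r$ with $r\ge1$. By convexity, $w\ge w(z)$ on a half-space whose boundary contains $z$. Take $m=\lceil Cr^2\rceil$ with $C$ large. By the classical one-dimensional Berry–Esseen inequality for $2+\min(\beta,1)$ moments, $Z_m$ lies in this half-space with probability at least $1/4$. Hence $w(z)\le CKr^2$, and
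$$|\psi_k(x+z)+\psi_k(x-z)-2\psi_k(x)|\le CKr^2.$$

The same argument applies to $\mathcal G_t\psi$, with Gaussian $Z_m$ and all real $m,r>0$. Taking $\psi=f_1$ gives the first assertion.

Taking $\psi=f_r$ and using (2.2) and (2.5) proves (2.8) when $t+\tau\ge0$. If $t+\tau<0$, then $t$ and $|t+\tau|$ are at most $|\tau|$. All three values of $g$ are then within $C\Omega(r)$ of the corresponding values of $f$, and (2.8) follows again. ∎

## 3. From discrete to continuous supersolutions

For $\delta,s\ge1$ define the weights
$$p_\delta(X)=\frac{\delta^\beta}{(\delta+|X|)^{d+2+\beta}},\qquad q_s(X)=\frac{s^3}{(s+|X|)^{d+5}}.$$
Their integrals do not depend on $\delta$ or $s$. They change by bounded factors under translations of size $O(\delta)$ and $O(s)$, respectively. Moreover,
$$p_\delta*p_\delta\le Cp_\delta,\qquad \sum_{s\in\{\delta,2\delta,4\delta,\dots\}}s^{-\beta}q_s\le C\delta^{-\beta}p_\delta.\tag{3.1}$$
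For the first bound, note that one of the two arguments in the convolution has size at least $|X|/2$. The second follows by summing geometric series. Directly, we also have $s^{-\beta}q_s\le\delta^{-\beta}p_\delta$ for every $s\ge\delta$.

We use the transform $\widehat g(\theta,\zeta)=\int e^{-i(\theta t+\zeta\cdot x)}g$. Choose a nonzero nonnegative Schwartz function, even in $x$, whose transform is supported in the box $\{|\theta|\le1,|\zeta|\le1\}$. Convolve it with $p_1$ and normalize to obtain a probability density $\rho$. Put $\rho_\delta(t,x)=\delta^{-d-2}\rho(t/\delta^2,x/\delta)$. Then $\rho_\delta\asymp p_\delta$, and every derivative of $\rho_\delta$ is $O(p_\delta)$. Since $\rho_\delta$ is even in $x$, Lemma 4 gives
$$\sup_{t\ge0,\,x}\big(|\rho_\delta*U-U|+|\rho_\delta*V-V|\big)\le C_\delta\,\mathcal I.\tag{3.2}$$

Also fix a real Schwartz function $\chi(t,x)=\chi^0(t)\chi^1(x)$ whose transform equals $1$ on the box and is supported in twice the box. Rescale it in the same way to obtain $\chi_\delta$. Then $\chi_\delta*\rho_\delta=\rho_\delta$.

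**Proposition 5.** *There is $\delta_0=\delta_0(d,\beta,\lambda,M)$ with the following property. Let $\delta\ge\delta_0$, and let $\mu$ be a centred law satisfying (M$_\beta$), with covariance $a\ge\lambda I$ or $a=0$. Then there are a positive measure $J$ of mass at least $1$ and functions $\rho^\pm$ such that*
$$\int(1+|X|^{\min(\beta,1)})\,dJ\le C,\qquad \tfrac12\rho_\delta\le\rho^\pm\le2\rho_\delta,$$
$$H_a\rho_\delta=F_\mu(J*\rho^+),\qquad F_\mu(J*\rho_\delta)=H_a\rho^-.\tag{3.3}$$

*Proof.* Put $m(\zeta)=\mathbb Ee^{i\zeta\cdot\xi}$, $a(\zeta)=\zeta^{\mathsf T}a\zeta$ and $z=i\theta+a(\zeta)/2$. The symbols of $H_a$ and $F_\mu$ are $z$ and $1-e^{-i\theta}m(\zeta)$.

We shall find a finite positive measure $\Pi$, with a bounded moment of order $\beta'=\min(\beta,1)$, and a real function $\Lambda$ such that
$$|\Lambda|\le C\delta^{-\beta}p_\delta,\qquad z=(1-e^{-i\theta}m)\exp(\widehat\Pi+\widehat\Lambda)\quad\text{on }\operatorname{supp}\widehat\rho_\delta.\tag{3.4}$$
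Given these, use convolution exponentials to define $J=\exp_*(\Pi)$ and $\rho^\pm=\exp_*(\pm\Lambda)*\rho_\delta$. The identities (3.3) follow by Fourier transform. By (3.1), $|\Lambda^{*j}*\rho_\delta|\le(C\delta^{-\beta})^j\rho_\delta$, which gives the bounds on $\rho^\pm$ for large $\delta$. The moment bound for $J$ follows from subadditivity of $|X|^{\beta'}$.

*Step 1: time discretization.* Define
$$\widehat\Lambda_0=\widehat\chi_\delta\log\frac{z}{1-e^{-z}}.$$
The logarithm is analytic near $z=0$ and vanishes there. For large $\delta$, the functions $\delta^2\widehat\Lambda_0(\theta/\delta^2,\zeta/\delta)$ thus have fixed compact support and uniformly bounded derivatives of each order. Hence $|\Lambda_0|\le C\delta^{-2}p_\delta$.

If $a=0$, then $m=1$, and (3.4) holds with $\Pi=0$ and $\Lambda=\Lambda_0$. From now on let $a\ge\lambda I$.

*Step 2: large jumps.* Let $\nu$ be the law of $(1,-\xi)$. For $k\ge1$ let $\nu_k$ be its restriction to $|\xi|\le r_k:=\delta+\sqrt k$. Put
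$$\Pi=\sum_{k\ge1}\frac{\nu^{*k}-\nu_k^{*k}}k\ge0.$$
A union bound over the position of a large jump gives
$$\int(1+|X|^{\beta'})\,d\Pi\le C\sum_k\mathbb E\big[k^{\beta'/2}+|\xi|^{\beta'};\,|\xi|>\sqrt k\big]\le C\,\mathbb E|\xi|^{2+\beta'}.$$

*Step 3: truncated jumps.* Let $m_k(\zeta)=\mathbb E[e^{i\zeta\cdot\xi};|\xi|\le r_k]$, and define
$$\widehat\Lambda_k=k^{-1}\widehat\chi_\delta\,e^{-ik\theta}\big(m_k^k-e^{-ka(\zeta)/2}\big).$$
Write $r=r_k$, and let $\zeta\in\mathbb C^d$ satisfy $|\operatorname{Re}\zeta|\le3/\delta$ and $|\operatorname{Im}\zeta|\le1/r$.

Expand $e^{i\zeta\cdot\xi}$ to degree two if $\beta\le1$, and to degree three otherwise. The remainder on $\{|\xi|\le r\}$ and the Taylor polynomial on $\{|\xi|>r\}$ are both bounded by $C(r^{-1}+|\zeta|)^{2+\beta}|\xi|^{2+\beta}$. The polynomial has mean $1-a(\zeta)/2$. Therefore
$$|m_k-e^{-a(\zeta)/2}|\le C(r^{-1}+|\zeta|)^{2+\beta}.$$
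For large $\delta$ it follows that $|m_k|$ and $|e^{-a(\zeta)/2}|$ are both at most $\exp(Cr^{-2}-\lambda|\operatorname{Re}\zeta|^2/4)$. Since $k\le r^2\le2\delta^2+2k$ and $\delta|\operatorname{Re}\zeta|\le3$, factoring the difference of $k$th powers gives
$$|m_k^k-e^{-ka(\zeta)/2}|\le Ckr^{-2-\beta}e^{-cr^2|\operatorname{Re}\zeta|^2}.$$

This difference is entire. By Cauchy's estimates, on real $|\zeta|\le2/\delta$ its derivatives of order $j$ obey the same bound with an extra factor $C_jr^j$ and a smaller $c$. This remains true after multiplication by $\widehat{\chi^1}(\delta\zeta)$, because $\delta\le r$. Fourier inversion now yields
$$|\Lambda_k(t,x)|\le C(r_k+|x|)^{-d-2-\beta}\,\delta^{-2}\big|\chi^0\big((t-k)/\delta^2\big)\big|.$$
We have $\delta+|X|\le(r_k+|x|)(1+|t-k|^{1/2}/\delta)$, and $\chi^0$ decays rapidly. Hence $\sum_{k\ge1}|\Lambda_k|\le C\delta^{-\beta}p_\delta$.

*Step 4: the identity.* Set $\Lambda=\sum_{k\ge0}\Lambda_k$. For real $0<|\zeta|\le1/\delta$ and large $\delta$, we have $|m(\zeta)|<1$. Expanding logarithms, as in the Spitzer–Baxter identities, gives
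$$\frac{1-e^{-z}}{1-e^{-i\theta}m}=\exp\sum_{k\ge1}\frac{e^{-ik\theta}}k\big(m^k-e^{-ka(\zeta)/2}\big).$$
Splitting $m^k=(m^k-m_k^k)+m_k^k$ proves (3.4) for $\zeta\ne0$. Continuity covers $\zeta=0$. ∎

Now assume (N), fix $\delta=\delta_0$, and let $W=\rho_\delta*V$. For every $\mu\in\Theta$,
$$H_{a_\mu}W=J*\rho^+*F_\mu V\ge0.$$
Since $H_a$ is affine in $a$, we get $H_aW\ge0$ for all $a\in\mathcal A$. By (2.6) and (3.2),
$$\mathcal G_nf-\mathcal T^nf\le C\mathcal I.\tag{3.5}$$

## 4. From continuous to discrete supersolutions

The second identity in (3.3) does not suffice for infinite $\Theta$, because $J$ depends on $\mu$. To control large jumps uniformly, we use the fact that $U$ solves the nonlinear equation.

Fix $a\in\mathcal A$ with $a\ge\lambda I$, and let $\gamma_t$ be the centred Gaussian density with covariance $ta$. Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
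$$\Gamma_s(t,x)=\vartheta(t/s^2)\gamma_t(x)1_{t>0},\qquad \alpha_s(t,x)=-s^{-2}\vartheta'(t/s^2)\gamma_t(x)1_{t>0}.$$
Then $\alpha_s$ is a smooth probability density, and $H_a\Gamma_s$ is the Dirac mass minus $\alpha_s$. Thus, for $g=U$ and for its mollifications,
$$g-\alpha_s*g=\Gamma_s*H_ag.\tag{4.1}$$
Write $h_a=H_aU$. By Lemma 4 and (2.4), this is a bounded nonnegative function.

**Proposition 6.** *Let $\mu\in\Theta$ have covariance $a\ge\lambda I$. Suppose that*
$$\Gamma_s*h_a\le C_1s^2\,q_s*h_a\qquad\text{for all }s\ge1.\tag{4.2}$$
*Then $F_\mu(\rho_\delta*U)\ge0$ whenever $\delta\ge\delta_1(d,\beta,\lambda,M,C_1)$.*

*Proof.* Constants here may depend on $C_1$. Put $W=\rho_\delta*U$ and $g=H_aW=\rho_\delta*h_a\ge0$. Define kernels $\kappa_j$ and scales $s_j$ by
$$\kappa_0=\chi_\delta*\Gamma_\delta,\quad s_0=\delta;\qquad \kappa_j=\Gamma_{2s_j}-\Gamma_{s_j},\quad s_j=2^{j-1}\delta\quad(j\ge1).$$
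Since $\chi_\delta*g=g$, we have $\kappa_0*g=\Gamma_\delta*g$. Hence every $\kappa_j*g$ is nonnegative, and by (4.1),
$$W=\sum_{j=0}^l\kappa_j*g+\alpha_{2^l\delta}*W.\tag{4.3}$$
On bounded time intervals, the time derivative and Hessian of $\alpha_s*W$ are $O(s^{-2}\log s)$ as $s\to\infty$, uniformly in $x$. So $F_\mu-H_a$ applied to the last term of (4.3) tends to zero.

Write $\kappa=\kappa_j$ and $s=s_j$. The kernel $\kappa$ has the form $s^{-d}\tilde\kappa(t/s^2,x/s)$, with $\tilde\kappa$ in a bounded set of Schwartz functions. Therefore
$$|\partial_t^iD^k\kappa|\le C_{i,k}\,s^{2-2i-k}q_s.$$
Expand $\kappa(t-1,x+\xi)$ about $X=(t,x)$, counting time as degree two. Use degree two if $\beta\le1$ and degree three otherwise. The Taylor polynomial has mean $(\kappa-H_a\kappa)(X)$. The remainder on $\{|\xi|\le s\}$ and the polynomial on $\{|\xi|>s\}$ are bounded by $C(1+|\xi|)^{2+\beta}s^{-\beta}q_s(X)$. Consequently
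$$(F_\mu-H_a)\kappa(X)\ge-\mathbb E[\kappa(t-1,x+\xi);\,|\xi|>s]-Cs^{-\beta}q_s(X).$$

Convolve with $g$ and sum over $j$. For $|\xi|>\delta$, the sum of $\kappa_j*g$ over $s_j<|\xi|$ telescopes to $\Gamma_S*g$, where $S=S(\xi)$ satisfies $|\xi|\le S<2|\xi|$. By (4.2) convolved with $\rho_\delta$,
$$(\Gamma_S*g)(t-1,x+\xi)\le CS^2(q_S*g)(X)\le C|\xi|^{2+\beta}\delta^{-\beta}(p_\delta*g)(X).$$
Using (M$_\beta$) and (3.1), we conclude that
$$F_\mu W\ge g-C\delta^{-\beta}p_\delta*g.$$
Finally, $p_\delta*g=p_\delta*\rho_\delta*h_a\le Cg$. Thus $F_\mu W\ge(1-C\delta^{-\beta})g\ge0$ for large $\delta$. ∎

To verify (4.2) we use the Krylov–Safonov **local maximum principle** [5, Chapter VII]. Let $Q=(t_0-s^2,t_0)\times B_s(x_0)$, and let $w$ be continuous on $\overline Q$ with $\partial_tw$ and $D^2w$ bounded. Suppose that $\partial_tw\le\frac12\operatorname{tr}(\tilde aD^2w)$ a.e. in $Q$, where $\tilde a$ is measurable and $\lambda I\le\tilde a\le\lambda'I$. Then
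$$w(t_0,x_0)\le\frac{C(d,\lambda,\lambda')}{|Q|}\int_Qw^+.$$

**Lemma 7.** *Under (N), inequality (4.2) holds for all $a\in\mathcal A$, with $C_1=C$.*

*Proof.* Put $\Psi=\Gamma_s*h_a=U-\alpha_s*U\ge0$. Choose a measurable $\tilde a(X)\in\mathcal A$ attaining the maximum in $G(D^2U(X))$. By Lemma 4, the viscosity solution $U$ satisfies its equation a.e. for $t>0$. Together with (2.3), this gives $H_{\tilde a}U\le Cb$ a.e. on $\mathbb R^{1+d}$.

The smooth function $\alpha_s*U$ is a supersolution for every matrix in $\mathcal A$. Hence $H_{\tilde a}\Psi\le Cb$ a.e. Apply the local maximum principle to $\Psi(t,x)-C\int_{t_0-s^2}^tb$. With $X_0=(t_0,x_0)$, we obtain
$$\Psi(X_0)\le\frac C{|Q|}\int_Q\Gamma_s*h_a+C\int_{t_0-s^2}^{t_0}b(t)\,dt.$$

The average of $\Gamma_1$ over translates in a unit cylinder is bounded, has compact support in time and has Gaussian decay in space. It is therefore at most $Cq_1$. By scaling, the first term is at most $Cs^2(q_s*h_a)(X_0)$. The second obeys the same bound because $b\le h_a$. ∎

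**Proof of Theorem 1.** By Proposition 6 and Lemma 7, a single $\delta$ gives $F_\mu(\rho_\delta*U)\ge0$ for all $\mu\in\Theta$. Now (2.7) and (3.2) give $\mathcal T^nf-\mathcal G_nf\le C\mathcal I$. With (3.5), this proves (2.1) and hence (1.1).

To bound $\Delta_n$, let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$, and put $f(x)=\sqrt n\,\varphi(x/\sqrt n)$. Truncating $f$ at $\pm n$ changes it by at most $|x|^2/n$. It therefore changes $\mathcal T^nf(0)$ and $\mathcal G_nf(0)$ by at most $C$. For the truncated function we may take $\omega(r)=4\min(r,n)$. Then $\mathcal I\le C\log n$ if $\beta=1$, and $\mathcal I\le C$ if $\beta=2$. Dividing by $\sqrt n$ finishes the proof. ∎

## 5. Degenerate families: proof of Theorem 2

Here $\beta=1$, and constants may depend on $\Theta$. By the truncation just used, it suffices to prove $\|\mathcal T^nf-\mathcal G_nf\|\le C\log n$ for $1$-Lipschitz $f$ with $|f|\le n$.

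Take $\omega(r)=4\min(r,n)$, and put $\ell(r)=n\log(1+r/n)$. This function is concave and subadditive, and $\Omega\asymp\ell$ on $[1,\infty)$. Both $U$ and $V$ are $1$-Lipschitz in $x$. For $g\in\{U,V\}$ and $X=(t,x)$ with $t\ge0$,
$$|g(X+Y)-g(X)|\le C\ell(1+|Y|).\tag{5.1}$$
Indeed, between nonnegative times the change is at most $C\min(1+|Y|,n)$. If $X+Y$ has negative time, compare both values with $f$, as in Lemma 4.

Call $\int\ell(1+|Y|)\,d\pi$ the *cost* of a probability measure $\pi$. Cost is subadditive under convolution. For fixed $\delta$, the cost of $\rho_\delta$ is $O(\log n)$. By (5.1), convolving $U$ or $V$ with $\pi$ changes it on $\{t\ge0\}$ by at most a constant times the cost.

### 5.1. Finite families

Let $\Theta=\{\mu_1,\dots,\mu_m\}$. If $a_{\mu_i}\ne0$, then $\mu_i$ is supported and nondegenerate on the range $L_i$ of $a_{\mu_i}$. Apply Proposition 5 on $\mathbb R\times L_i$. If $a_{\mu_i}=0$, apply it on $\mathbb R^{1+d}$.

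Regard the resulting kernels $\rho_i$ and $J_i$ as measures on $\mathbb R^{1+d}$. Let $\bar J_i$ be $J_i$ normalized to mass one; its cost is $O(1)$. With a fixed smooth compactly supported probability density $\kappa$, put
$$W=\kappa*\rho_1*\dots*\rho_m*V,\qquad W'=\kappa*(\bar J_1*\rho_1)*\dots*(\bar J_m*\rho_m)*U.$$
Apply (3.3) to the $i$th factor and use (2.4). This gives $H_{a_{\mu_i}}W\ge0$ and $F_{\mu_i}W'\ge0$ for every $i$. Both kernels have cost $O(\log n)$, so (2.6) and (2.7) finish the proof.

### 5.2. Dimension one

By Theorem 1 we may assume $\mathcal A=[0,\sigma^2]$. The case $\sigma=0$ is trivial, so let $\sigma>0$.

By compactness and (M$_1$), $\Theta$ contains laws of variances $0$ and $\sigma^2$. For large fixed $\delta$, Proposition 5 gives $H_a(\rho_\delta*V)\ge0$ for these two values, hence for all $a\in\mathcal A$. Thus $\mathcal G_nf-\mathcal T^nf\le C\log n$.

For the reverse bound, put $v=\partial_tU=h_0$ and $h=h_{\sigma^2}$. Both are bounded by Lemma 4, and both are at least $b$.

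*Step 1: two consequences of optimal stopping.* For $t>0$, a time change gives $U(t,x)=\sup_{T\le t}\mathbb Ef_1(x+\sigma B_T)$, the supremum being over stopping times. This value function is nondecreasing in $t$ and satisfies $H_{\sigma^2}U=0$ on the open set $\{U>f_1\}$; see [7].

For $\tau>0$, the continuous nonnegative function $w_\tau=U(\cdot+\tau,\cdot)-U$ therefore satisfies $H_{\sigma^2}w_\tau\le0$ wherever it is positive. Hence it is a subsolution throughout $\{t>0\}$. This says that $h$ is nonincreasing in time there. Applying the local maximum principle to $w_\tau/\tau$ and letting $\tau\to0$ also gives
$$v\le C\,q_s*v\quad\text{a.e. on }\{t>s^2\}.\tag{5.2}$$
Near time zero we shall use instead the direct estimate
$$s^2(q_s*b)(X)\ge c\int_{-s^2}^0b\ge c\,\ell(s)\qquad(s\ge1,\ -s^2\le t\le4s^2).\tag{5.3}$$

*Step 2: variances bounded below.* Fix any $\lambda\in(0,\sigma^2]$. We verify (4.2), uniformly for $a\in[\lambda,\sigma^2]$.

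For $t\le0$, it follows from $h_a\asymp b$ at negative times. For $0<t\le4s^2$, (4.1) and (5.1) give $\Gamma_s*h_a\le C\ell(s)$, and (5.3) applies.

For $t>4s^2$, note that $h_a$ is a convex combination of $v$ and $h$, so we may treat these separately. By (5.2),
$$\Gamma_s*v\le C\,\Gamma_s*q_s*v\le Cs^2q_s*v.$$
In dimension one, $\int_0^{2s^2}\gamma_\tau(y)\,d\tau\le Cse^{-cy^2/s^2}$. Since $h$ is nonincreasing in time,
$$(\Gamma_s*h)(X)\le\frac Cs\int_{2s^2}^{3s^2}\!\!\int e^{-cy^2/s^2}h(t-\tau,x-y)\,dy\,d\tau\le Cs^2(q_s*h)(X).$$
Proposition 6 now gives $F_\mu(\rho_\delta*U)\ge0$ for all $\mu\in\Theta$ with $a_\mu\ge\lambda$, provided $\delta$ is large in terms of $\lambda$ and $\Theta$.

*Step 3: small variances.* Let $R_z(X)=U(t,x+z)-U(t,x)-z\,\partial_xU(t,x)$. Always $R_z\le2|z|$. For $s=|z|\in[1,n]$ we also have
$$R_z\le Cs^2\,q_s*v\quad\text{a.e.}\tag{5.4}$$
For $t>s^2$, this follows from $\partial_{xx}U\le2v/\sigma^2$ and (5.2). For $t<-s^2$, use $\partial_{xx}U\le Cb\le Cq_s*v$. For $|t|\le s^2$, use $2s\le C\ell(s)$ and (5.3).

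Let $W=\rho_\delta*U$ and $g=\partial_tW=\rho_\delta*v$. There is $C_0\ge1$, independent of $\delta$, such that $g$ changes by a factor of at most $C_0$ under translations of size at most $\delta$. Hence
$$F_\mu W(t+1,x)\ge C_0^{-1}g(X)-\mathbb E(\rho_\delta*R_\xi)(X).$$
On $\{|\xi|\le\delta\}$ use $\partial_{xx}W\le2g/\sigma^2$. On $\{\delta<|\xi|\le n\}$ use (5.4) and (3.1). For the remaining jumps use $R_\xi\le2|\xi|$. We obtain
$$F_\mu W(t+1,x)\ge\Big(\frac1{C_0}-\frac{C_0a_\mu}{\sigma^2}-\frac C\delta\Big)g(X)-\frac{2M}{n^2}.$$

Choose $\lambda=\sigma^2/(2C_0^2)$, and then $\delta$ large. Steps 2 and 3 give $F_\mu W\ge-2M/n^2$ for every $\mu\in\Theta$. By (2.7), $\mathcal T^nf-\mathcal G_nf\le C\log n$. ∎

## 6. Lower bounds: proof of Theorem 3

### 6.1. Accumulating one-step gains

Suppose $\Theta$ satisfies (M$_1$), all its covariances equal $I$, and it contains the standard Gaussian law $\gamma$. Then $\mathcal G_t$ is the heat semigroup $P_t$.

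Let $\varepsilon=n^{-1/2}$, and let $\varphi$ be $1$-Lipschitz and $2\pi\mathbb Z^d$-periodic. Write $\langle\cdot\rangle$ for the average over a period. Put
$$u_\tau=P_\tau\varphi,\qquad g_\tau(x)=\sup_{\mu\in\Theta}\int u_\tau(x+\varepsilon y)\,(\mu-\gamma)(dy)\ge0.$$
We claim that, uniformly in $\varphi$,
$$\Delta_n\ge c\sum_{k:\ n^{-1/4}\le k/n\le1/2}\langle g_{k/n}\rangle-o(\varepsilon).\tag{6.1}$$

Let $\mathcal T_\varepsilon$ be $\mathcal T$ with steps multiplied by $\varepsilon$, and let $\mathcal T_-\psi=-\mathcal T_\varepsilon(-\psi)$. The functions $d_k=\mathcal T_\varepsilon^k\varphi-u_{k/n}$ satisfy $d_0=0$ and $d_{k+1}\ge g_{k/n}+\mathcal T_-d_k$. Since $\mathcal T_-$ is monotone and superadditive,
$$\Delta_n\ge d_n(0)\ge\sum_{k<n}\mathcal T_-^{\,n-1-k}g_{k/n}(0).$$
All terms are nonnegative. Keep only those appearing in (6.1).

For these terms, with $\tau=k/n$, we have $\|D^4u_\tau\|\le C\tau^{-3/2}\le Cn^{3/8}$. Since $\mu$ and $\gamma$ have the same first two moments, $\operatorname{Lip}g_\tau\le C\varepsilon^3n^{3/8}$. By Theorem 1, each term equals $P_{1-(k+1)/n}\,g_\tau(0)$ up to $O(\varepsilon^4n^{3/8}\log n)$. The periodized heat kernel is bounded below at these times, so this expectation is at least $c\langle g_\tau\rangle$. The errors sum to $O(n^{-5/8}\log n)=o(\varepsilon)$, which proves (6.1).

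For the same reason, errors of size $O(\varepsilon^4n^{3/8})$ in each $g_\tau$ are negligible below.

### 6.2. Proof of (a)

Let $\Theta$ consist of $\gamma$, a centred two-point law with variance one and nonzero third moment, and the reflection of that law. Choosing the sign of the third moment gives
$$g_\tau\ge c\varepsilon^3|u_\tau'''|-O(\varepsilon^4n^{3/8}).$$

Let $L$ be the largest integer with $16^L\le n^{1/4}$. Using a classical Riesz product, define
$$\varphi'(x)=\tfrac12\operatorname{Im}\prod_{j=1}^L\big(1+iL^{-1/2}\cos(4^jx)\big).$$
Then $|\varphi'|\le\frac12(1+1/L)^{L/2}\le1$. By lacunarity, $\varphi'$ has mean zero, so $\varphi$ is periodic. Its derivative $\varphi'$ has Fourier coefficient $L^{-1/2}/4$ at each frequency $4^j$, $1\le j\le L$.

For $16^{-j}\le\tau\le2\cdot16^{-j}$, this coefficient shows that $\langle|u_\tau'''|\rangle\ge c\,16^jL^{-1/2}$. Each of these $L$ disjoint time intervals contributes at least $c\varepsilon L^{-1/2}$ to (6.1). Hence $\Delta_n\ge c\varepsilon\sqrt L-o(\varepsilon)$. ∎

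### 6.3. Proof of (b)

Let $\Theta$ consist of all centred laws with covariance $I$ and third absolute moment at most a large constant $M_d$. Let $L$ be the largest integer with $4^L\le n^{1/8}$. For a small constant $\eta>0$, put
$$R=(L/\eta)^{1/(d-2)},\qquad r_j=2^{-j}/R,\qquad \mathbb L_j=2\pi2^{-j}\mathbb Z^d,$$
$$\varphi(x)=\max_{1\le j\le L}\big(r_j-\operatorname{dist}(x,\mathbb L_j)\big)^+.$$
The set $E=\{\varphi>0\}$ has density at most $CLR^{-d}=C\eta R^{-2}$.

Fix $j\le L$ and $\tau\in[r_j^2,2r_j^2]$. For large $n$, these disjoint time intervals lie in $[n^{-1/4},1/2]$. We have $u_\tau\ge0$ everywhere and $u_\tau\ge c_1r_j$ on $\mathbb L_j$, with $c_1=c_1(d)>0$.

If $x\notin E$, then $\varphi(y)\le|y-x|1_E(y)$. Consequently
$$u_\tau(x)+\tau|D^2u_\tau(x)|\le Cr_j\,P_{2\tau}1_E(x).$$
By Markov's inequality, the left side is at most $C\eta R^{-2}r_j$ on a set of density at least $1/2$.

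For $x$ in that set, choose $z$ with $x+z\in\mathbb L_j$ and $Rr_j\le|z|\le CRr_j$. If $\eta$ is small enough, then
$$\mathcal R:=\tfrac12\big(u_\tau(x+z)+u_\tau(x-z)\big)-u_\tau(x)-\tfrac12z^{\mathsf T}D^2u_\tau(x)z\ge\tfrac14c_1r_j.$$

Put $w=(\varepsilon/|z|)^3$. Consider the law that takes each value $\pm z/\varepsilon$ with probability $w/2$, and is otherwise centred Gaussian with covariance $(I-w\varepsilon^{-2}zz^{\mathsf T})/(1-w)$. Since $\varepsilon/|z|\to0$ uniformly, this law belongs to $\Theta$ for large $n$. Taylor expansion of the Gaussian parts gives
$$g_\tau(x)\ge w\mathcal R-O(\varepsilon^4n^{3/8})\ge c\,\varepsilon^3R^{-3}r_j^{-2}-O(\varepsilon^4n^{3/8}).$$
Each $j$ therefore contributes at least $c\varepsilon R^{-3}$ to (6.1). Thus $\Delta_n\ge c\varepsilon L^{1-3/(d-2)}-o(\varepsilon)$. ∎

### 6.4. Proof of (c)

It suffices to treat $d=2$. Krylov [4] considered rare-jump laws depending on $n$. We place laws of this kind in a single family by giving them different directions.

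For $j\ge1$ let $e_j=(\cos(1/j),\sin(1/j))$. Let $\mu_j$ give mass $8^{-j}/2$ to each of $\pm2^je_j$ and the remaining mass to $0$. Its third absolute moment is $1$ and its covariance is $2^{-j}e_je_j^{\mathsf T}$. Let $\Theta$ consist of these laws and their limit, the point mass at $0$.

Given $n\ge8$, choose $j$ with $8^j\le n<8^{j+1}$. Put $K=2^j$ and $\eta=1/(4j^2)$. Then $|e_i\cdot e_j^\perp|\ge\eta$ for all $i\ne j$. In the coordinates $s=x\cdot e_j/K$ and $y=x\cdot e_j^\perp/(\eta K)$, define
$$\psi=\begin{cases}\min\{\sin^2(\pi s)-\pi^2y^2,\ 1-20|y|\},&|y|\le1,\\ 1-20|y|,&|y|\ge1.\end{cases}$$
Near $|y|=1$ the minimum equals $1-20|y|$. Hence $\psi$ is Lipschitz in $(s,y)$, and $f=c\eta K\psi$ is $1$-Lipschitz in $x$ for a small absolute constant $c$.

On a line with direction $e_i$, $i\ne j$, the coordinate $y$ changes at least as fast as $s$. So $\sin^2(\pi s)-\pi^2y^2$ is concave on that line, and therefore so is $f$. Also, $f$ is invariant under translation by $\pm Ke_j$. It follows that $\mathcal Tf\le f$, and $\mathcal T^nf(0)\le f(0)=0$.

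On the line $y=0$ we have $\psi=\sin^2(\pi s)$. Using the constant covariance $a_{\mu_j}$ and a standard normal variable $Z$, we get
$$\mathcal G_nf(0)\ge c\eta K\,\mathbb E\sin^2\big(\pi Z\sqrt{n/K^3}\big)\ge c\eta K/4.$$
Dividing by $\sqrt n$ gives $\Delta_n\ge c\,n^{-1/6}(\log n)^{-2}$. ∎

## References

1. J. Blessing, L. Jiang, M. Kupper and G. Liang, *Convergence rates for Chernoff-type approximations of convex monotone semigroups*, arXiv:2310.09830.
2. X. Fang, S. Peng, Q.-M. Shao and Y. Song, *Limit theorems with rate of convergence under sublinear expectations*, Bernoulli 25 (2019), 2564–2596.
3. S. Huang and G. Liang, *A monotone scheme for G-equations with application to the explicit convergence rate of robust central limit theorem*, arXiv:1904.07184.
4. N. V. Krylov, *On Shige Peng's central limit theorem*, Stochastic Process. Appl. 130 (2020), 1426–1434; arXiv:1806.11238.
5. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
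6. S. Peng, *Nonlinear Expectations and Stochastic Calculus under Uncertainty*, Springer, 2019.
7. G. Peskir and A. Shiryaev, *Optimal Stopping and Free-Boundary Problems*, Birkhäuser, 2006.
8. Y. Song, *Normal approximation by Stein's method under sublinear expectations*, Stochastic Process. Appl. 130 (2020), 2838–2850.
9. Y. Song, *A Berry–Esseen bound of order $(1+\log n)/\sqrt n$ for Peng's central limit theorem*, arXiv:2610.15419.
10. L.-X. Zhang, *Exponential inequalities under the sub-linear expectations with applications to laws of the iterated logarithm*, Sci. China Math. 59 (2016), 2503–2526.
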